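\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Products as images of powers of the Hilbert ball]{A short proof that powers of the Hilbert ball do not map onto larger products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of Avil\'es' theorem that the
$n$-th power of the ball of a nonseparable Hilbert space, in its weak
topology, does not map continuously onto a product of $n+1$
nonmetrizable compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with a problem of Peano type: whether a power of a
given compact space can be mapped onto a product with a larger number
of factors. All spaces are Hausdorff.

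Let $B$ denote the closed unit ball of a nonseparable Hilbert space,
with the weak topology. Avil\'es and Kalenda \cite{fiberorders} showed
that the finite powers of $B$ are pairwise nonhomeomorphic. Avil\'es
\cite[Theorem 1]{Aviles} then obtained the following stronger result,
of which we give a new proof.

\begin{thm}[Avil\'es]\label{main}
If $n<m$ and there is a continuous surjection
$f:B^n\To X_1\times\cdots\times X_m$, then at least one of the spaces
$X_i$ is metrizable.
\end{thm}

The only earlier proof that we know is the one in
\cite[Sections 2 and 3]{Aviles}. It introduces a hierarchy of chain
conditions $I_n$, shows that they can be tested on a basis and that
their indices add up in products, and verifies $I_1$ for a totally
disconnected compact space which maps onto $B$. This yields a factor
with the countable chain condition. That factor is metrizable by two
theorems on Eberlein compacta: they are stable under continuous images
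(Benyamini, Rudin and Wage \cite{BenRudWag}), and those with the
countable chain condition are metrizable (Rosenthal \cite{Rosenthal}).

The proof below takes place in $B^n$ itself. It needs no auxiliary
space, no properties $I_n$, no product theorem and no theory of
Eberlein compacta. Apart from basic facts on compact spaces, it uses
only the $\Delta$-system lemma \cite[Theorem 9.18]{Jech}: given
uncountably many finite sets $F_\alpha$, there is a set $R$ and an
uncountable set of indices on which $F_\alpha\cap F_\beta=R$ whenever
$\alpha\neq\beta$.

The idea is as follows. If $B^n$ maps onto a product of $n+1$
nonmetrizable spaces, then some point of $B^n$ records its $n+1$
images on $n+1$ disjoint blocks of coordinates. One of these blocks is
not needed as the heaviest block in any of the $n$ balls, so there is
room to write it twice. The resulting point is sent into two disjoint
sets.

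The use of $\Delta$-systems, the observation that twice the smaller of
two masses is at most their sum, and the counting of $n+1$ factors
against $n$ all come from \cite{Aviles}. What is new is to apply the
$\Delta$-system lemma to neighborhoods of whole fibers, to give these
neighborhoods a common shape, and then to copy a block. This makes the
intermediate theory unnecessary. We do not treat the other problems
studied in \cite{Aviles}; the one on linearly ordered spaces has since
been solved by Mart\'{\i}nez-Cervantes and Plebanek \cite{MarPle}.

\section{Nonmetrizable continuous images}

We take the Hilbert space to be the real space $\ell_2(\Gamma)$, so
that the topology of $B$ is that of pointwise convergence on $\Gamma$.
Theorem~\ref{main} is trivial for $n=0$, so we fix $n\geq1$. A point
$x=(x_1,\ldots,x_n)$ of $B^n$ is viewed as a function
$x:\Gamma\To\R^n$ such that $\|x_j\|\leq 1$ for $j=1,\ldots,n$.

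The next lemma is a special case of the results of
\cite{BenRudWag,Rosenthal} quoted above. We prove it directly, by
standard arguments on irreducible maps (compare
\cite[Section 6]{Aviles}) and on families of bounded order.

\begin{lem}\label{disjoint}
If $g:B^n\To X$ is a continuous surjection and $X$ is not metrizable,
then $X$ has uncountably many pairwise disjoint nonempty open subsets.
\end{lem}

Proof: By Zorn's lemma and the compactness of the fibers, there is a
minimal closed set $L\subset B^n$ with $g(L)=X$. Continuous images of
compact metrizable spaces are metrizable, so $L$ is not metrizable.
Hence uncountably many coordinates do not vanish identically on $L$,
and for some $\varepsilon>0$ uncountably many of the sets
$O_\gamma=\{x\in L:|x(\gamma)|>\varepsilon\}$ are nonempty.

Let $\mathcal F_k$ be the family of all $k$-element sets
$F\subset\Gamma$ for which $O_F=\bigcap_{\gamma\in F}O_\gamma$ is
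nonempty. Then $\mathcal F_1$ is uncountable, while $\mathcal F_k$ is
empty for $k>n/\varepsilon^2$. Choose $k$ with $\mathcal F_k$
uncountable and $\mathcal F_{k+1}$ countable, and discard the
countably many $F\in\mathcal F_k$ which are contained in a member of
$\mathcal F_{k+1}$. For the remaining $F$ the sets $O_F$ are pairwise
disjoint, because $O_F$ misses $O_\gamma$ for every $\gamma\notin F$.

The corresponding open sets $U_F=X\setminus g(L\setminus O_F)$ are
nonempty by the minimality of $L$. They are pairwise disjoint, since
$g(L)=X$ and $L\cap g^{-1}(U_F)\subset O_F$.$\qed$

\section{Maps onto products}

Call a subset of a euclidean space \emph{rational} if it is a finite
union of open boxes with rational vertices. Each euclidean space has
only countably many rational subsets. The sets
$$\{x\in B^n: x|_F\in V\},\qquad F\subset\Gamma\text{ finite},\quad
V\subset(\R^n)^F\text{ rational},$$
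form a basis of $B^n$. We can enlarge $F$ without changing such a set,
by multiplying $V$ by copies of $(-2,2)$. So this basis is closed under
finite unions, and one of its members can be placed between any compact
set and any open set containing it.

\medskip

Proof of Theorem~\ref{main}: Suppose that no factor is metrizable.
After composing with a projection and renumbering, we have a continuous
surjection
$$f=(f_0,\ldots,f_n):B^n\To X_0\times\cdots\times X_n.$$
By Lemma~\ref{disjoint}, each $X_i$ contains pairwise disjoint nonempty
open sets $U^i_\alpha$, $\alpha<\omega_1$. Pick points
$y^i_\alpha\in U^i_\alpha$.

\emph{Step 1: Neighborhoods of the fibers.} The compact set
$f_i^{-1}(y^i_\alpha)$ lies in the open set $f_i^{-1}(U^i_\alpha)$.
So for every $\alpha$ there are a finite set $F_\alpha\subset\Gamma$
and rational sets $V^0_\alpha,\ldots,V^n_\alpha$ such that, for all
$x\in B^n$ and $i=0,\ldots,n$,
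$$(\star)\qquad f_i(x)=y^i_\alpha\ \Longrightarrow\
x|_{F_\alpha}\in V^i_\alpha\ \Longrightarrow\ f_i(x)\in U^i_\alpha.$$

\emph{Step 2: A common shape.} By the $\Delta$-system lemma, we can
pass to an uncountable set of indices on which
$F_\alpha=R\cup A_\alpha$, where $R$ and the $A_\alpha$ are pairwise
disjoint and all the $A_\alpha$ have the same size. Fix an enumeration
of $R$ and of each $A_\alpha$, and read $x|_{F_\alpha}$ as the tuple
$(x|_R,x|_{A_\alpha})$. All the $V^i_\alpha$ are now rational subsets of
a single euclidean space. Hence, for uncountably many $\alpha$, the
tuple $(V^0_\alpha,\ldots,V^n_\alpha)$ has the same value
$(V^0,\ldots,V^n)$. We keep $n+1$ of these indices and rename them
$0,\ldots,n$.

\emph{Step 3: Copying a block.} As $f$ is onto, there is $x\in B^n$
with $f(x)=(y^0_0,y^1_1,\ldots,y^n_n)$. By $(\star)$,
$$(x|_R,x|_{A_i})\in V^i\qquad\text{for }i=0,\ldots,n.$$
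For each $j\in\{1,\ldots,n\}$ choose an index $l(j)\in\{0,\ldots,n\}$
at which $l\mapsto\|x_j|_{A_l}\|$ attains its maximum. Some
$i\in\{0,\ldots,n\}$ is different from all of $l(1),\ldots,l(n)$. For
this $i$ and every $j$,
$$\|x_j|_R\|^2+2\|x_j|_{A_i}\|^2\ \leq\
\|x_j|_R\|^2+\|x_j|_{A_i}\|^2+\|x_j|_{A_{l(j)}}\|^2\ \leq\
\|x_j\|^2\ \leq\ 1.$$
Take any $k\in\{0,\ldots,n\}$ other than $i$. Let $z:\Gamma\To\R^n$
carry the tuple $x|_R$ on $R$, the tuple $x|_{A_i}$ on each of $A_i$
and $A_k$, and vanish elsewhere. The inequality above says that
$z\in B^n$. Both $z|_{F_i}$ and $z|_{F_k}$ are the tuple
$(x|_R,x|_{A_i})$, which belongs to $V^i=V^i_i=V^i_k$. By $(\star)$ we
get $f_i(z)\in U^i_i\cap U^i_k$. This is impossible, since these two
sets are disjoint.$\qed$

\section{Remarks}

\begin{rem}
The only point at which we need the whole of $B^n$, rather than a
closed subspace, is the assertion that $z\in B^n$. Some such point has
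to occur, because $B^2$ embeds into $B$: consider the map
$(x,y)\mapsto(x,y)/\sqrt2$ into
$\ell_2(\Gamma)\oplus\ell_2(\Gamma)\cong\ell_2(\Gamma)$.
\end{rem}

\begin{rem}
The same three steps also recover the intermediate result of
\cite{Aviles} that $B^n$ has property $I_n$. This amounts to the
following statement. For $i=0,\ldots,n$ and $\alpha<\omega_1$, let
$G^i_\alpha$ and $H^i_\alpha$ be open subsets of $B^n$ with
$\overline{G^i_\alpha}\subset H^i_\alpha$. Assume that, for each $i$,
every uncountable set of indices contains $\alpha\neq\beta$ with
$H^i_\alpha\cap H^i_\beta=\emptyset$. Then there are uncountable sets
$J_0,\ldots,J_n\subset\omega_1$ such that
$\bigcap_{i}G^i_{\alpha_i}=\emptyset$ whenever $\alpha_i\in J_i$ for
all $i$.

To see this, perform Steps 1 and 2 with $\overline{G^i_\alpha}$ and
$H^i_\alpha$ in place of $f_i^{-1}(y^i_\alpha)$ and
$f_i^{-1}(U^i_\alpha)$. Split the uncountable set $J$ of indices with a
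common shape into disjoint uncountable sets $J_0,\ldots,J_n$. If
$x\in\bigcap_iG^i_{\alpha_i}$ with $\alpha_i\in J_i$, then Step 3 gives
an $i$ for which $x|_{A_{\alpha_i}}$ can be written twice alongside
$x|_R$. Writing it on $A_\alpha$ and $A_\beta$ shows that
$H^i_\alpha\cap H^i_\beta\neq\emptyset$ for all distinct
$\alpha,\beta\in J$, contrary to the assumption.
\end{rem}

\end{document}
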